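\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X^1(M)}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of the entropy bound for periodic orbits of generic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Yang and Zhang proved that the periodic orbits of a $C^1$ generic vector field grow at an exponential rate no smaller than the topological entropy. We give a short proof. A Baire argument reduces the theorem to $C^\infty$ vector fields, and for these one application of Brouwer's fixed point theorem handles both the singularities and the shear of the flow.
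\end{abstract}

\section{Introduction}

Bowen \cite{Bo} showed that the topological entropy of an Axiom A diffeomorphism is the exponential growth rate of its periodic points. For a $C^{1+\alpha}$ diffeomorphism, Katok \cite{Ka} bounded this rate from below by the entropy of any hyperbolic measure, and so by the topological entropy when the manifold is a surface. Wu, Yang and Zhang \cite{WYZ} obtained the latter bound for $C^1$ generic vector fields in every dimension. The purpose of this paper is to simplify the proof of their theorem.

Let $M$ be a closed Riemannian manifold and $\cX$ the Banach space of $C^1$ vector fields on $M$. Write $\varphi_t=\varphi^X_t$ for the flow of $X\in\cX$, and put $h_{top}(X)=h_{top}(\varphi_1)$. Denote the minimal period of a periodic orbit $\gamma$ by $\pi(\gamma)$, and set
$$\#P_T(X)=\sum_{\pi(\gamma)\le T}\pi(\gamma),\qquad
N_T(X)=\#\{\gamma:\ \gamma\text{ is hyperbolic},\ \pi(\gamma)<T\}.$$
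The first quantity is the one counted in \cite{WYZ}. Both may be infinite. We read $\log 0$ as $0$. Some such convention is needed, since there are open sets of vector fields without periodic orbits.

\begin{theoremalph}\label{Thm:main}
Every $X$ in a dense $G_\delta$ subset $\mathcal R$ of $\cX$ satisfies
$$\limsup_{T\to\infty}\frac1T\log\#P_T(X)\ \ge\ \limsup_{T\to\infty}\frac1T\log N_T(X)\ \ge\ h_{top}(X).$$
\end{theoremalph}

The hard case in \cite{WYZ} is that of a star vector field. As the field is only $C^1$, Pesin theory is unavailable. The authors therefore prove that the Oseledec splitting is dominated, extend the linear Poincar\'e flow over the singularities, apply Liao's shadowing lemma, and add to it an estimate of the time reparametrization. Li, Shi, Wang and Wang \cite{LSWW} later built horseshoes of large entropy for star flows, again using domination, Liao's rescaling and a time estimate from \cite{WYZ}. Sharper counts have been obtained by longer arguments: see \cite{PYYZ} for an open and dense set of star flows, and \cite{LL,BCLLY} for $C^{1+\alpha}$ flows with a hyperbolic measure of maximal entropy.

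Our proof avoids these constructions by means of two observations.
\begin{itemize}
\item[---] The vector fields that violate the theorem lie in countably many \emph{closed} sets, each consisting of violators. So it suffices to prove the inequality for one field in each open set, and we may take that field to be $C^\infty$.
\item[---] For a $C^\infty$ field, the coordinate of a point along the flow direction can be subtracted from the time for which the point is flowed. This cancels the neutral direction to first order. Taylor's formula and Brouwer's theorem then close up a recurrent orbit. The time corrections are coordinates of the fixed point, so they are summable by construction. No cross-sections are used, and singularities need no separate treatment.
\end{itemize}

We keep two ingredients of \cite{WYZ}: the bifurcation of a non-hyperbolic periodic orbit, and the theorem of Shi, Gan and Wen \cite{SGW} that ergodic measures of star flows are hyperbolic. The latter is the one deep result on flows that we quote, and it is also quoted in \cite{WYZ}. No result proved in \cite{WYZ}, and no shadowing or closing lemma, is invoked below.

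The scheme of closing and counting is Katok's \cite{Ka}, and the norms in Section~\ref{Sec:closing} are Pesin's (see the supplement of \cite{KH}). Closing lemmas for non-uniformly hyperbolic flows are known \cite{LY,LLL}; what we offer is a short proof of the version needed here. Treating the time steps as unknowns is familiar in shadowing theory \cite{Pa}, as is the use of topological fixed point theorems \cite{ZG}. Semicontinuity was used by Tahzibi \cite{Ta} to carry a different entropy statement, Pesin's formula, from smooth to $C^1$ generic systems.

\section{Preliminaries}

Throughout, $f=\varphi_1$ is the time-one map of $X$, $\Sing(X)$ is the set of zeros of $X$, and $\|X\|_0=\max_M|X|$. All measures are Borel probability measures.

\begin{Definition}
We call $X$ a \emph{star} vector field if all singularities and all periodic orbits of all vector fields in some $C^1$ neighborhood of $X$ are hyperbolic.
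\end{Definition}

\begin{Definition}
An ergodic $f$-invariant measure $\nu$ is \emph{hyperbolic} if $\nu(\Sing(X))=0$ and at most one of its Lyapunov exponents, counted with multiplicity, is zero.
\end{Definition}

The vectors $Df^nX(x)=X(f^nx)$, $n\in\ZZ$, are bounded, so $X(x)$ belongs to the Oseledec space of exponent zero. For a hyperbolic measure we thus have, almost everywhere, a measurable invariant splitting
$$T_xM=E^s_x\oplus E^u_x\oplus\RR X(x),$$
with negative exponents on $E^s$ and positive exponents on $E^u$.

We shall use the following three results.

\begin{Theorem}[{\cite[Theorem E]{SGW}}]\label{Thm:SGW}
For an ergodic invariant measure of a star flow, at most one Lyapunov exponent of $D\varphi_t$, counted with multiplicity, is zero.
\end{Theorem}

\begin{Lemma}[Franks' lemma for flows, {\cite[Lemma 1.3]{MSS}}]\label{Lem:Franks}
Let $\gamma$ be a periodic orbit of $X\in\cX$, let $p\in\gamma$, and let $P$ be the Poincar\'e map of the section at $p$ obtained by exponentiating a small ball of $X(p)^\perp$. Let $\cU$ be a neighborhood of $X$ and $W$ a neighborhood of $\gamma$. For every linear map $H$ close enough to $D_pP$, there is $Y\in\cU$, equal to $X$ outside $W$, which has $\gamma$ as a periodic orbit and whose Poincar\'e map equals $\exp_p\circ H\circ\exp_p^{-1}$ near $p$.
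\end{Lemma}

\begin{Theorem}[Brin--Katok \cite{BK}]\label{Thm:BK}
Put $B_n(x,\varepsilon)=\{y:\ d(f^ix,f^iy)<\varepsilon\text{ for }0\le i<n\}$. If $\nu$ is an ergodic $f$-invariant measure of positive entropy, then for $\nu$-almost every $x$,
$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}-\frac1n\log\nu(B_n(x,\varepsilon))=h_\nu(f).$$
\end{Theorem}

Recall that the entropy of $f$ relative to a finite open cover $\alpha$ of $M$ is
$$h(f,\alpha)=\inf_{n\ge1}\frac1n\log\mathcal N\big(\alpha\vee f^{-1}\alpha\vee\dots\vee f^{-(n-1)}\alpha\big),$$
where $\mathcal N$ is the least cardinality of a subcover. Fix finite open covers $\alpha_j$ whose diameters tend to zero. Then $h_{top}(f)=\sup_jh(f,\alpha_j)$; see \cite[Chapter 7]{Wa}.

\begin{Lemma}\label{Lem:semicontinuity}
On $\cX$, the function $X\mapsto N_T(X)$ is lower semicontinuous and the function $X\mapsto h(\varphi^X_1,\alpha)$ is upper semicontinuous.
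\end{Lemma}

\begin{proof}
Finitely many distinct hyperbolic periodic orbits persist under small perturbations, with nearby periods. This gives the first statement.

Suppose that some sets of the form $\bigcap_{i<n}f^{-i}U_i$, with $U_i\in\alpha$, cover $M$. By compactness, the corresponding sets $\bigcap_{i<n}g^{-i}U_i$ cover $M$ for every $g$ that is $C^0$ close to $f$. So $h(\varphi_1^X,\alpha)$ is an infimum of upper semicontinuous functions of $X$.
\end{proof}

\section{The reduction of Theorem \ref{Thm:main}}

\subsection{Proof of Theorem \ref{Thm:main}}

We deduce Theorem~\ref{Thm:main} from two statements. The first is proved in Section~\ref{Sec:nonhyperbolic} and the second in Section~\ref{Sec:counting}.

\begin{Theorem}\label{Thm:nonhyperbolic}
If an open set $\cU\subset\cX$ contains a vector field with a non-hyperbolic periodic orbit, then $\sup_{Y\in\cU}N_T(Y)=\infty$ for some $T$.
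\end{Theorem}

\begin{Theorem}\label{Thm:smooth}
Let $X$ be a $C^\infty$ vector field, and let $Q(T)$ be the number of its periodic orbits of period less than $T$. For every hyperbolic measure $\nu$,
$$\limsup_{T\to\infty}\frac1T\log Q(T)\ge h_\nu(f).$$
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The periods of a $C^1$ vector field on $M$ have a positive lower bound. (Embed $M$ in a Euclidean space, extend $X$ to a field with Lipschitz constant $\ell$, and apply Yorke's bound $2\pi/\ell$ from \cite{Yo}.) This gives the first inequality for every $X$.

For rational numbers $0<a<b$ and integers $j,m\ge1$, let
$$\mathcal F_{a,b,j,m}=\big\{X:\ h(\varphi^X_1,\alpha_j)\ge b,\ \text{ and }\ N_T(X)\le e^{aT}\text{ for all }T\ge m\big\}.$$
These countably many sets are closed by Lemma~\ref{Lem:semicontinuity}. Any $X$ that violates the second inequality belongs to one of them. By Baire's theorem, we may take for $\mathcal R$ the complement of their union once we prove the following.

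\begin{Claim}
Each $\mathcal F_{a,b,j,m}$ has empty interior.
\end{Claim}

Suppose that it contains a non-empty open set $\cU$. Having only hyperbolic singularities is an open and dense property \cite[Chapter 2]{PM}, so after shrinking $\cU$ we may assume that it holds throughout $\cU$. For every $T$, the function $N_T$ is bounded on $\cU$ by $e^{a\max\{T,m\}}$. By Theorem~\ref{Thm:nonhyperbolic}, all periodic orbits of all fields in $\cU$ are hyperbolic. Hence $\cU$ consists of star vector fields.

Now choose a $C^\infty$ field $X\in\cU$. Since $h_{top}(f)\ge b$, the variational principle provides an ergodic $f$-invariant measure $\nu$ with $h_\nu(f)>a>0$. As $f$ is the identity on $\Sing(X)$, we have $\nu(\Sing(X))=0$.

The flow-invariant measure $\mu=\int_0^1(\varphi_t)_*\nu\,dt$ is ergodic, because it agrees with $\nu$ on flow-invariant sets. It has the same Lyapunov exponents as $\nu$, because each $\varphi_t$ is a diffeomorphism commuting with $f$. So $\nu$ is hyperbolic by Theorem~\ref{Thm:SGW}. All periodic orbits of $X$ are hyperbolic, so $Q(T)=N_T(X)$, and Theorem~\ref{Thm:smooth} yields
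$$a<h_\nu(f)\le\limsup_{T\to\infty}\frac1T\log N_T(X)\le a.$$
This contradiction proves the Claim and the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:nonhyperbolic}}\label{Sec:nonhyperbolic}

Let $p$ be a point on a non-hyperbolic periodic orbit of $X\in\cU$, with Poincar\'e map $P$. Then $D_pP$ has an eigenvalue of modulus one. Arbitrarily near $D_pP$ there is a linear map $H$ having a root of unity as an eigenvalue. Indeed, if the eigenvalue is real, take $H=D_pP$; if not, slightly change the corresponding rotation angle in the real Jordan form. Thus $H^qw=w$ for some $q\ge1$ and $w\ne0$.

Let $Y\in\cU$ be given by Lemma~\ref{Lem:Franks}. For small $\sigma$, the points $\exp_p(\sigma w)$ are periodic for $Y$ with bounded periods, and each orbit contains only finitely many of them. So there is $T$ such that $Y$ has infinitely many periodic orbits of period less than $T$.

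Given $k$, take $k$ of these orbits and pairwise disjoint neighborhoods of them. Hyperbolic linear maps are dense. Applying Lemma~\ref{Lem:Franks} once in each neighborhood, we therefore make all $k$ orbits hyperbolic. If the perturbations are small enough, the resulting field lies in $\cU$ and the $k$ periods remain less than $T$. Hence $\sup_{\cU}N_T\ge k$. \qed

\section{A closing lemma with time control}\label{Sec:closing}

In this section $X$ is $C^\infty$ and $\nu$ is a hyperbolic measure.

\begin{Proposition}\label{Pro:closing}
Let $\varepsilon>0$ and let $Z$ be a measurable set with $\nu(Z)>0$. There is $K\subset Z$ with $\nu(K)>0$ and the following property. If $n\ge1$ and $x,f^nx\in K$, then $B_n(x,\varepsilon)$ contains a periodic point of the flow whose period is less than $n+1$.
\end{Proposition}

Note that $B_n(x,\varepsilon)$ compares the two orbits at equal times, with no reparametrization.

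\subsection{Lyapunov frames}

Let $s=\dim E^s$, $u=\dim E^u$ and $V=\RR^s\times\RR^u\times\RR$. We write the elements of $V$ as $v=(v^s,v^u,v^c)$ and use the norm $|v|=\max\{|v^s|,|v^u|,|v^c|\}$, with Euclidean norms on the factors.

\begin{Lemma}\label{Lem:frames}
There are constants $\theta\in(0,1)$ and $C\ge1$, an $f$-invariant set $\Lambda$ of full measure, and a measurable family of linear isomorphisms $L_x:V\to T_xM$, $x\in\Lambda$, such that:
\begin{enumerate}
\item $L_x(0,0,1)=X(x)$ and $\|L_x\|\le C$;
\item $L_{fx}^{-1}\,D_xf\,L_x=\diag(S_x,U_x,1)$, where $\|S_x\|\le\theta^2$ and $\|U_x^{-1}\|\le\theta^2$;
\item $\sup_{i\in\ZZ}\theta^{|i|}\|L_{f^ix}^{-1}\|<\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $\theta\in(0,1)$ so that every non-zero exponent has absolute value greater than $-2\log\theta$. The convergent series
$$\|w\|_x^2=\sum_{k\ge0}\theta^{-4k}|Df^kw|^2\quad(w\in E^s_x),\qquad
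\|w\|_x^2=\sum_{k\ge0}\theta^{-4k}|Df^{-k}w|^2\quad(w\in E^u_x)$$
define Euclidean norms with $\|w\|_x\ge|w|$. Let $L_x$ send the standard bases of $\RR^s$ and $\RR^u$ to measurably chosen orthonormal bases for these norms, and $(0,0,1)$ to $X(x)$. Item 1 holds with $C=2+\|X\|_0$. Item 2 follows by shifting the index in the series.

Let $\kappa=\max_M\max\{\|Df\|,\|Df^{-1}\|\}\ge1$. Comparing the series term by term shows that $\diag(S_x,U_x,1)$ and its inverse have norm at most $\kappa$. By item 2, the function $\psi(x)=\log\|L_x^{-1}\|$ then satisfies $|\psi\circ f-\psi|\le2\log\kappa$. Birkhoff's theorem, applied to $\psi\circ f-\psi$, shows that $\psi(f^ix)/i$ converges almost everywhere as $i\to+\infty$ and as $i\to-\infty$. Both limits are zero, since $(\psi\circ f^i)/i\to0$ in measure. This gives item 3.
\end{proof}

The orbit of $x$ may come arbitrarily close to $\Sing(X)$. Since $\|L_x^{-1}\|\ge1/|X(x)|$, item 3 already accounts for this.

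\subsection{Proof of Proposition \ref{Pro:closing}}

\paragraph{The local maps.}
Fix $\rho>0$ with $2\rho$ smaller than the injectivity radius of $M$. For $x\in\Lambda$, define the chart $\xi_x=L_x^{-1}\circ\exp_x^{-1}:B(x,2\rho)\to V$, and put
$$F_x(v)=\varphi_{1-v^c}(\exp_xL_xv),\qquad A_x=\diag(S_x,U_x,0).$$
For any $x\in M$, consider the map $(w,t)\mapsto\exp_{fx}^{-1}\varphi_{1-t}(\exp_xw)$ near the origin of $T_xM\times\RR$. By compactness of $M$, it is defined on a ball of uniform radius and has uniformly bounded second derivatives there. It vanishes at the origin, where its derivative is $(w,t)\mapsto D_xf\,w-tX(fx)$. By items 1 and 2 of Lemma~\ref{Lem:frames}, this derivative sends $(L_xv,v^c)$ to $L_{fx}A_xv$. Since $\|L_x\|\le C$, Taylor's formula gives constants $r_*,C_1>0$ such that, for $x\in\Lambda$ and $|v|\le r_*$,
\begin{equation}\label{e.taylor}
F_x(v)\in B(fx,\rho),\qquad|\xi_{fx}(F_x(v))-A_xv|\le C_1\|L_{fx}^{-1}\|\,|v|^2.
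\end{equation}

\paragraph{The choice of $K$.}
By item 3 of Lemma~\ref{Lem:frames}, we can fix $k$ such that
$$Z'=\{x\in Z\cap\Lambda:\ \|L_{f^ix}^{-1}\|\le k\theta^{-|i|}\text{ for all }i\in\ZZ\}$$
has positive measure. On $Z'$ we have $|X|\ge1/k$. Take $r\in(0,r_*]$ so small that $X$ has no zero within distance $Cr$ of $Z'$ and
\begin{equation}\label{e.r}
C_1k\theta^{-2}r\le\frac{1-\theta}2,\qquad\tau:=\frac{2r}{1-\theta}<1,\qquad Cr+\tau\|X\|_0<\varepsilon.
\end{equation}
For $x\in Z'$ we have $\|L_x\|\le C$ and $\|L_x^{-1}\|\le k$, so the pairs $(x,L_x)$ lie in a compact subset of the frame bundle of $M$. Cut this subset into finitely many small Borel pieces. One of them determines a set $K\subset Z'$ of positive measure. If the pieces are small enough, uniform continuity gives, for all $y,z\in K$,
\begin{equation}\label{e.charts}
d(y,z)<\rho,\qquad|\xi_y-\xi_z|\le\frac{1-\theta}2\,r\quad\text{on }B(z,\rho).
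\end{equation}

\paragraph{The fixed point.}
Suppose that $x,f^nx\in K$. Put $x_i=f^ix$ for $0\le i<n$, and close the cycle by setting $x_n=x_0$. For $0\le i\le n$ let
$$r_i=r\,\theta^{\min\{i,n-i\}}.$$
Then $r_0=r_n=r$ and $\theta\le r_{i+1}/r_i\le\theta^{-1}$. Since both $x$ and $f^nx$ lie in $Z'$, we also have $\|L_{f^ix}^{-1}\|\le kr/r_i$ for $0\le i\le n$.

For $0\le i<n$ and $|v|\le r_i$, define the continuous map $R_i=(R_i^s,R_i^u,R_i^c)$ by
$$\xi_{x_{i+1}}(F_{x_i}(v))=A_{x_i}v+R_i(v).$$
By \eqref{e.r}, the error in \eqref{e.taylor} at the point $x_i$ is at most
$$C_1\frac{kr}{r_{i+1}}\,r_i^2\le C_1k\theta^{-2}r\,r_{i+1}\le\frac{1-\theta}2\,r_{i+1}.$$
For $i=n-1$ we must also replace the chart $\xi_{f^nx}$ by $\xi_x$. By \eqref{e.charts}, this adds at most $\frac{1-\theta}2r_n$. In all cases,
\begin{equation}\label{e.R}
|R_i(v)|\le(1-\theta)\,r_{i+1}.
\end{equation}

Consider the compact convex set $\mathcal B=\{(v_i)_{i\in\ZZ/n\ZZ}:\ v_i\in V,\ |v_i|\le r_i\}$ and the continuous map $(v_i)\mapsto(w_i)$ defined on it by
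$$w^s_{i+1}=S_{x_i}v_i^s+R_i^s(v_i),\qquad
w^u_i=U_{x_i}^{-1}\big(v^u_{i+1}-R_i^u(v_i)\big),\qquad
w^c_{i+1}=R_i^c(v_i).$$
By \eqref{e.R} we have $|w^c_{i+1}|\le r_{i+1}$, and
$$|w^s_{i+1}|\le\theta^2r_i+(1-\theta)r_{i+1}\le r_{i+1},\qquad
|w^u_i|\le\theta^2(2-\theta)r_{i+1}\le\theta(2-\theta)r_i\le r_i.$$
So the map sends $\mathcal B$ into itself, and Brouwer's theorem provides a fixed point $(v_i)$. The three fixed point equations say precisely that
$$v_{i+1}=A_{x_i}v_i+R_i(v_i)=\xi_{x_{i+1}}(F_{x_i}(v_i))\qquad\text{for all }i\in\ZZ/n\ZZ.$$

\paragraph{The periodic orbit.}
Put $p_i=\exp_{x_i}L_{x_i}v_i$ and $t_i=v_i^c$. Then
$$p_{i+1}=\varphi_{1-t_i}(p_i),\qquad p_n=p_0,\qquad d(p_i,x_i)\le Cr,\qquad
\sum_{i=0}^{n-1}|t_i|\le\sum_{i=0}^{n-1}r_i\le\tau.$$
By the choice of $r$, the point $p_0$ is not a singularity. It returns to itself at time $n-\sum t_i\in(0,n+1)$, so it is periodic with period less than $n+1$. Finally, for $0\le i<n$ we have $f^ip_0=\varphi_{t_0+\dots+t_{i-1}}(p_i)$, and hence
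$$d(f^ip_0,f^ix)\le\tau\|X\|_0+Cr<\varepsilon.$$
Thus $p_0\in B_n(x,\varepsilon)$. \qed

\section{Counting periodic orbits: proof of Theorem \ref{Thm:smooth}}\label{Sec:counting}

There is nothing to prove if $h_\nu(f)=0$, so let $0<h<h_\nu(f)$. By Theorem~\ref{Thm:BK}, there are $\varepsilon>0$, an integer $n_0$ and a set $Z$ of positive measure such that
$$\nu(B_n(x,4\varepsilon))\le e^{-hn}\qquad\text{for all }x\in Z\text{ and }n\ge n_0.$$
Take $K\subset Z$ from Proposition~\ref{Pro:closing}, and put $K_n=K\cap f^{-n}K$. By ergodicity, the Ces\`aro averages of $\nu(K_n)$ tend to $\nu(K)^2$. Hence $\nu(K_n)\ge\nu(K)^2/2$ for infinitely many $n\ge n_0$. Fix such an $n$.

On each periodic orbit of period less than $n+1$, mark finitely many points so that consecutive ones are at most $\varepsilon/\|X\|_0$ apart in time. This requires at most $cn$ points per orbit, where $c$ depends only on $\varepsilon$ and $X$. Every point $p$ of such an orbit then has a marked point $q$ with $d(f^ip,f^iq)\le\varepsilon$ for all $i$.

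By Proposition~\ref{Pro:closing}, the balls $B_n(q,2\varepsilon)$ centered at the marked points cover $K_n$. If one of them contains a point $x\in K_n$, then it lies in $B_n(x,4\varepsilon)$ and so has measure at most $e^{-hn}$. Therefore
$$\frac{\nu(K)^2}2\le\nu(K_n)\le cn\,Q(n+1)\,e^{-hn}.$$
As this holds for infinitely many $n$, we obtain $\limsup_{T\to\infty}\frac1T\log Q(T)\ge h$. Letting $h\to h_\nu(f)$ proves Theorem~\ref{Thm:smooth}, and with it Theorem~\ref{Thm:main}. \qed

\end{document}
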